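\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\len}{\operatorname{length}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[UQR mappings on contact manifolds]{Uniformly quasiregular mappings on contact 3-manifolds and sub-Riemannian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"assler, Lukyanenko and Peltonen constructed uniformly quasiregular (UQR) mappings with Cantor Julia sets on sub-Riemannian lens spaces. We extend their theorem to every quotient of $\Sp^{2n+1}$ by a freely acting finite unitary group.

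In dimension three we obtain a classification: a closed co-oriented contact $3$-manifold carries a UQR mapping with Cantor Julia set if and only if its fundamental group is finite. The contact structure may be tight or overtwisted. The main step is to show that every closed contact $3$-manifold is a four-fold contact branched cover of every contact $3$-sphere, branched over a transverse knot. This answers a question of Casals and Etnyre.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{dilatation} of a mapping $f$ between metric spaces at a point $x$ is
\[
H(x,f)=\limsup_{r\to0}\frac{\sup_{d(x,y)\le r}d(fx,fy)}{\inf_{d(x,y)=r}d(fx,fy)}.
\]
We ask which contact manifolds have non-injective self-mappings whose dilatation stays bounded under iteration.

Throughout, a contact manifold $M$ is smooth and connected. Its contact distribution $HM=\ker\alpha$ is co-oriented, $M$ is oriented by $\alpha\wedge(d\alpha)^n$, and contactomorphisms preserve co-orientations. Distances are Carnot--Carath\'eodory distances for an arbitrary smooth inner product on $HM$. The sphere $\Sp^{2n+1}\subset\C^{n+1}$, $n\geq1$, always has its standard structure. We use the definitions of \cite{FLP}.

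\begin{defi}\label{d:qr}
A non-constant mapping $f:M\to N$ is \emph{$K$-quasiregular} (QR) if
\begin{enumerate}
\item it is continuous, open, discrete and sense-preserving,
\item $H(\cdot,f)$ is locally bounded, and is at most $K$ almost everywhere,
\item its branch set $B_f$ and the image $f(B_f)$ are null sets.
\end{enumerate}
A non-injective mapping $g:M\to M$ is \emph{uniformly quasiregular} (UQR) if all its iterates are $K$-quasiregular with one $K$. Its \emph{Julia set} $J(g)$ consists of the points near which the iterates do not form a normal family.
\end{defi}

On Riemannian spheres, UQR mappings with Cantor Julia sets come from the conformal trap method of Iwaniec and Martin \cite{IM,Ma}, which Peltonen \cite{Pe} extended to spherical space forms. The first sub-Riemannian examples were found on $\Sp^3$ in \cite{BFP}. The main theorem of \cite{FLP} provides such mappings on all sub-Riemannian lens spaces. Later work developed the foundations (see \cite{GNWX}) and studied QR mappings defined on the Heisenberg group \cite{FLT}. To our knowledge, lens spaces have remained the only closed contact manifolds known to carry UQR mappings with Cantor Julia sets. We prove:

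\begin{thm}\label{t:forms}
Let $\Gamma\subset U(n+1)$ be a finite group acting freely on $\Sp^{2n+1}$. Then $\Sp^{2n+1}/\Gamma$ admits a UQR mapping whose branch set is nonempty and whose Julia set is a Cantor set.
\end{thm}

Lens spaces are the case of cyclic $\Gamma$. In dimension three we can drop every assumption on the contact structure, and the resulting condition is sharp.

\begin{thm}\label{t:three}
A closed contact $3$-manifold $M$ admits a UQR mapping with Cantor Julia set if and only if $\pi_1(M)$ is finite. In that case the mapping can be chosen with nonempty branch set.
\end{thm}

The trap construction needs QR mappings in both directions between $M$ and the standard sphere. In dimension three, a mapping $M\to\Sp^3$ is supplied by Giroux's theorem \cite{Gi} that $M$ is a three-fold contact branched cover of $\Sp^3$. The difficulty is the other direction, since the universal cover of $M$ may be overtwisted. Casey \cite{Ca} found tight branched covers of overtwisted spheres. Casals and Etnyre \cite[\S1, Question (c)]{CE} asked whether the standard sphere itself is a contact branched cover of a given overtwisted sphere along a transverse knot. The answer is always yes.

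\begin{thm}\label{t:cover}
Let $M$ and $N$ be closed contact $3$-manifolds, with $N$ simply connected. Then there is a simple contact branched covering $M\to N$ of degree four, branched over a transverse knot.
\end{thm}

The proof follows Montesinos' strategy \cite{Mo} of using spare sheets to put a surgery link into symmetric position. The new ingredient is Proposition \ref{p:project}: a Legendrian knot in a double branched cover can be moved, without changing its Legendrian type, so that it projects onto any sufficiently stabilized knot in the base.

The paper is organized as follows. In \S\ref{s:qr} we introduce a class of QR mappings that is closed under composition. We prove Theorem \ref{t:cover} in \S\ref{s:three}, and construct QR mappings from space forms onto spheres in \S\ref{s:forms}. In \S\ref{s:uqr} we build conformal traps and deduce Theorems \ref{t:forms} and \ref{t:three}.

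\section{Quasiregular mappings}\label{s:qr}

\subsection{Admissible mappings}
Call a subset of an $m$-manifold \emph{thin} if its Hausdorff dimension, for a Riemannian metric, is at most $m-2$.

\begin{defi}
A continuous, open and discrete mapping $f:M\to N$ between closed contact manifolds is \emph{admissible} if there are a closed set $\Sigma_f\subset M$ and a constant $C$ such that
\begin{enumerate}
\item $\Sigma_f$ and $f(\Sigma_f)$ are thin,
\item on $M\setminus\Sigma_f$, the map $f$ is a local contactomorphism, and $C^{-1}|v|\le|f_*v|\le C|v|$ for horizontal $v$.
\end{enumerate}
\end{defi}

This does not depend on the inner products. Let $L_f(x)$ and $l_f(x)$ be the upper and lower limits of $d(fx,fy)/d(x,y)$ as $y\to x$, and put $\kappa_f=L_f/l_f$. The next lemma shows that admissible mappings are radially bilipschitz in the sense of \cite{FLP}.

\begin{lemma}\label{l:adm}
An admissible mapping $f$ is quasiregular, with $C^{-1}\le l_f\le L_f\le C$ everywhere. Compositions of admissible mappings are admissible, and
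\begin{equation}\label{e:kappa}
H(x,f)\le\kappa_f(x),\qquad \kappa_{f\circ g}(x)\le\kappa_f(gx)\,\kappa_g(x).
\end{equation}
\end{lemma}

\begin{proof}
For a composition, take $\Sigma_{f\circ g}=\Sigma_g\cup g^{-1}(\Sigma_f)$. This set and its image are thin because local diffeomorphisms preserve thinness.

On a closed contact manifold, composing finitely many contact flows gives contactomorphisms $u_\tau$, with $\tau$ in a ball of $\R^k$ and $u_0=\mathrm{id}$, such that each map $\tau\mapsto u_\tau(x)$ is a submersion. If $\gamma$ is a piecewise smooth curve and $E$ is thin, then $\{(\tau,t):u_\tau\gamma(t)\in E\}$ has dimension at most $k-1$. Hence $u_\tau\gamma$ misses $E$ for almost every $\tau$. Taking $E=\Sigma_f$ and letting $\tau\to0$, we see that $f$ is $C$-Lipschitz.

Now let $\gamma$ be a piecewise smooth horizontal curve from $fy$ to $fx$. Choose $\tau_j\to0$ such that $u_{\tau_j}\gamma$ misses $f(\Sigma_f)$. By openness, there are $y_j\to y$ with $fy_j=u_{\tau_j}fy$. Over $N\setminus f(\Sigma_f)$ the map $f$ is a covering, so $u_{\tau_j}\gamma$ has a lift starting at $y_j$, of length at most $C\len(u_{\tau_j}\gamma)$. The endpoints of these lifts accumulate on $f^{-1}(fx)$. Therefore
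\[
\operatorname{dist}(y,f^{-1}(fx))\le C\,d(fx,fy).
\]
For $y$ near $x$ the left side equals $d(x,y)$, so $l_f\ge C^{-1}$.

The inequalities \eqref{e:kappa} now follow from the definitions. Finally, $B_f\subset\Sigma_f$, and $f$ is sense-preserving because it is open and preserves orientation over the dense set $N\setminus f(\Sigma_f)$.
\end{proof}

Note that $\kappa_f(x)=1$ if $f$ is a conformal diffeomorphism near $x$.

\subsection{Contact branched coverings}
Give $\R^3$ the contact form $\alpha_0=dz+r^2d\theta=dz+x\,dy-y\,dx$. The \emph{winding map}
\[
w(r,\theta,z)=(r/\sqrt2,\,2\theta,\,z)
\]
preserves $\alpha_0$ off the $z$-axis, and changes horizontal lengths by a factor of at most $\sqrt2$.

\begin{defi}
A map $p:M\to N$ of closed contact $3$-manifolds is a (simple) \emph{contact branched covering} if
\begin{enumerate}
\item near each point, $p$ is either a local contactomorphism or is given by $w$ in Darboux charts centred at the point and at its image (\emph{winding charts}),
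\item $p$ is injective on the set $\widetilde K$ of points of the second kind.
\end{enumerate}
The transverse link $K=p(\widetilde K)$ is the \emph{branch link}.
\end{defi}

Such a map is admissible. The definition agrees with the usual one \cite{Ge,CE}: there the lifted form near $\widetilde K$ is $dz+h(r)\,d\theta$ with $h'>0$, and one only has to use $\sqrt h$ as the radial coordinate.

\section{QR mappings between contact 3-manifolds}\label{s:three}

The goal of this section is Theorem \ref{t:cover}. We use the neighborhood, approximation and isotopy extension theorems of contact topology \cite{Ge} without comment, together with the following results. We write $X(\Lambda)$ for the result of contact surgery on a Legendrian link $\Lambda\subset X$ whose components carry coefficients $\pm1$.

\begin{enumerate}
\item[(T1)] Every closed contact $3$-manifold is of the form $\Sp^3(\Lambda)$, and every contact $(\pm1)$-surgery can be undone by another \cite{DG1}, \cite[\S6.4]{Ge}. Hence, for any two closed contact $3$-manifolds $X,X'$, there is $\Lambda\subset X$ with $X(\Lambda)\cong X'$.
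\item[(T2)] Two smoothly isotopic oriented Legendrian knots in a contact $3$-manifold become Legendrian isotopic after finitely many stabilizations of each \cite{FT,DG2}. Stabilizations are well defined up to Legendrian isotopy, and they commute.
\item[(T3)] A tight contact structure on a ball with convex boundary is determined up to isotopy by the characteristic foliation of the boundary \cite{El}. The same holds on a solid torus whose convex boundary has two longitudinal dividing curves \cite{Ho}.
\item[(T4)] Connected sum with $(\Sp^3,U_0)$, where $U_0$ is the standard Legendrian unknot, does not change a pair $(X,L)$. The identification is the identity outside the ball in which the sum is made \cite{EH}.
\item[(T5)] Let $X'$ be obtained from $X$ by attaching a Weinstein $1$-handle. If a Legendrian knot meets the belt sphere transversally in exactly one point, then contact $(-1)$-surgery on it gives back $X$ (handle cancellation, \cite[\S12.6]{CiE}).
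\end{enumerate}

\subsection{Projections of Legendrian knots}\label{ss:proj}
Let $N$ be closed and simply connected, and let $N_0$ be the complement of finitely many open balls with disjoint closures. Consider a two-fold contact branched covering of $N$ whose branch link $K$ is nonempty and lies in the interior of $N_0$. Let $q:Y\to N_0$ be its restriction over $N_0$.

Fix a finite union $Z\subset N_0\setminus K$ of disjoint properly embedded Legendrian arcs, and a lift $\widetilde Z\subset Y$ that $q$ maps homeomorphically onto $Z$. A \emph{rearrangement} of $q$ is a covering $\psi\circ q\circ\phi$, where $\phi$ and $\psi$ are contactomorphisms equal to the identity near $\widetilde Z\cup\partial Y$ and near $Z\cup\partial N_0$, respectively. After a rearrangement we again write $q$ and $K$ for the covering and its branch link.

\begin{lemma}\label{l:sheet}
Let $F\subset N_0\setminus K$ be the union of $Z\cup\partial N_0$ and possibly one Legendrian knot. Let $c$ be a Legendrian arc meeting $F$ in exactly two points $x,y$, and choose $\tilde x\in q^{-1}(x)$ and $\tilde y\in q^{-1}(y)$. Then there is a contactomorphism $\psi$, equal to the identity near $F$, such that $\psi(K)$ misses $c$ and the lift of $c$ through $\tilde x$ under $\psi\circ q$ contains $\tilde y$.
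\end{lemma}

\begin{proof}
Since $N_0\setminus F$ is connected, a contact isotopy supported there moves a point of $K$ to a point of $c$ between $x$ and $y$. After a perturbation, this is the only point of $K\cap c$. The tangent lines there are distinct, because $K$ is transverse and $c$ is Legendrian. Small contact flows thus push $K$ off $c$ to either side. The two outcomes change the class of $c$ by a meridian of $K$, which exchanges the sheets. So one of them has the required property.
\end{proof}

Let $L\subset\operatorname{int}Y\setminus\widetilde Z$ be an oriented Legendrian knot. Call an oriented Legendrian knot $J\subset\operatorname{int}N_0\setminus Z$ \emph{realizable} if, after a rearrangement, $q$ maps $L$ homeomorphically onto $J$, respecting orientations, and $J\cap K=\emptyset$.

\begin{prop}\label{p:project}
Every stabilization of a realizable knot is realizable. Every oriented Legendrian knot in $\operatorname{int}N_0\setminus Z$ becomes realizable after finitely many stabilizations.
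\end{prop}

\begin{proof}
Realizable knots exist by general position. A Legendrian isotopy of $L$ avoiding $\widetilde Z$ can be absorbed into $\phi$, and a Legendrian isotopy of $J$ avoiding $Z$ can be absorbed into $\psi$. In particular, realizability depends only on the Legendrian isotopy class of $J$ in $N_0\setminus Z$.

\emph{Step 1: stabilization.} Suppose that $q$ realizes $J$. In a winding chart disjoint from $Z$, let $c$ be a horizontal radial segment that starts on $K$ and has $\theta=0$. Isotopies of $J$ in the complement of $K\cup Z$ lift to isotopies of $L$. We may therefore assume that $J$ meets $c$ only at its outer endpoint, and is perpendicular to $c$ there, with whichever of the two orientations we please. A thin neighborhood $V$ of $c$ then meets $J$ in one short arc. The set $q^{-1}(c)$ is a diameter of the upper chart, and $L\cap q^{-1}(V)$ is one short arc at an end of this diameter, say at $\theta=0$.

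A Legendrian arc is recovered from its projection to the $(r,\theta)$-plane by $dz=-r^2d\theta$. Deform the projection of the short arc of $L$ through embedded arcs, pushing a narrow finger along the radius until its tip has passed over the origin. Keep $\int r^2d\theta$ constant by means of a small bulge beside the base of the finger. If the finger is narrow enough, all heights stay small. We obtain a Legendrian isotopy of $L$ inside $q^{-1}(V)$.

We can arrange that the final finger has radial sides at the angles $\pm\eta$, and that its tip is a polar graph $r=r(\theta)$, $\eta\le\theta\le2\pi-\eta$. Here $\eta$ is small, and $r(\theta)$ is small, symmetric about $\pi$, and strictly decreasing for $\theta<\pi$. The equation $r(\theta)=r(\theta+\pi)$ then has exactly one solution. So the planar image under $w$ is a narrow finger with a single small kink at its tip. The kink encloses nonzero area, and hence the corresponding Legendrian arc is embedded. It also misses $K$.

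Adding a small kink to the planar projection is a stabilization \cite[\S2.7]{Et}. Its sign is determined by the orientation chosen above. Thus both stabilizations of $J$ are realizable.

\emph{Step 2: a crossing change.} Use Darboux coordinates with contact form $dz-y\,dx$. Let $k\ge0$ be a bump function supported in $(0,1)$, whose only critical point in $\{k>0\}$ is a nondegenerate maximum with value $2$. For $0<s\le1$ and $0\le t\le1$, put
\[
f_{s,t}(x)=x\bigl(1-t\,k(x/s)\bigr),\qquad
a_{s,t}=\{(x,f_{s,t}'(x),f_{s,t}(x)):|x|\le1\}.
\]
These are Legendrian arcs, and $a=a_{s,0}$ does not depend on $s$. Let $b$ be the segment $|x|\le1$ of the $x$-axis. The arc $a_{s,t}$ meets $b$ only when $t=1/2$, and then passes through it transversally at one point. For large $R$, all these arcs lie in the box $Q=[-1,1]\times[-R,R]^2$ and meet $\partial Q$ only at their ends. As $s\to0$, their moving parts approach the Legendrian segment $c=\{0\}\times[-R,R]\times\{0\}$.

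Suppose that $Q$ lies in a Darboux chart of $N_0$, that $J$ is realizable, and that $(J\cup Z)\cap Q=a\cup b$ with $a\subset J$. Let $J_s$ be obtained from $J$ by replacing $a$ with $a_{s,1}$. We claim that $J_1$ is realizable.

By Lemma \ref{l:sheet}, we may assume that $K$ misses $c$, and that the lift of $c$ which meets $L$ over $a$ does not meet $L\cup\widetilde Z$ over $b$. For small $s$, the homotopy $t\mapsto a_{s,t}$ takes place in an evenly covered neighborhood of $c$, where the two strands lift to different sheets. It therefore lifts to a Legendrian isotopy of $L$ avoiding $\widetilde Z$. So $J_s$ is realizable. Varying $s$ gives a Legendrian isotopy from $J_s$ to $J_1$, which proves the claim.

\emph{Step 3: conclusion.} Call a smooth oriented knot type in $N_0\setminus Z$ \emph{good} if it contains a realizable knot. By (T2) and Step 1, every Legendrian knot of a good type becomes realizable after stabilizations. It remains to show that all types are good.

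As $N_0$ is simply connected, any two types are related by finitely many passages of the knot through itself or through $Z$. Each passage is smoothly modeled on $t\mapsto a_{1,t}\cup b$. Indeed, $(Q,a_{1,1/2}\cup b)$ is homeomorphic to a ball with two crossing diameters, and a half turn about one diameter exchanges the two directions of passage. By dilation, a box $Q$ fits into any neighborhood of a point of a Legendrian arc, with that arc as $b$.

So the type before the passage has a representative $J$ that meets such a box as in Step 2, and for which $J_1$ has the type after the passage. Make $J$ Legendrian by approximation outside $Q$. If its type is good, stabilizations outside $Q$ make it realizable. By Step 2, the next type is then good as well.
\end{proof}

\subsection{Half twists}
Part (a) of the following lemma is a local contact form of the Montesinos trick; see \cite{HKP} for closed braids in $\Sp^3$. Part (b) is the Montesinos move, whose contact version is in \cite{Ca,CE}. We prove the form that we need.

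\begin{lemma}\label{l:twist}
Let $p:X\to N$ be a contact branched covering. Let $\gamma$ be a Legendrian arc that meets the branch link $K$ exactly in its endpoints, and is radial in winding charts there.
\begin{enumerate}
\item[(a)] Suppose that two lifts of $\gamma$ form a closed curve $C$. Then contact $(\pm1)$-surgery on $C$, with either sign, gives a contact branched cover of $N$ of the same degree. The new covering agrees with $p$ outside a prescribed neighborhood of $C$.
\item[(b)] Suppose that three lifts of $\gamma$ form an arc $C$, and that $\gamma$ joins different components of $K$. Then there is a contact branched covering $X\to N$ of the same degree whose branch link has one component fewer.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $C$ is smooth and Legendrian, since opposite radii form a diameter. By the neighborhood theorem, applied relative to the ends of $\gamma$, there is a chart
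\[
\Omega=\{|x|<1+\delta,\ |y|<\delta,\ |z|<\delta\}\subset(\R^3,\ker\alpha_0)
\]
in which $\gamma=[-1,1]\times\{(0,0)\}$ and $K$ consists of the vertical lines through its endpoints. Near these lines, the chart differs from the winding charts by Heisenberg translations and rotations.

Let $\widetilde\Omega$ be the component of $p^{-1}(\Omega)$ containing $C$. For small $\delta$ it lies in a standard neighborhood of $C$, so it is tight. The map $p|_{\widetilde\Omega}$ is the restriction of a covering $\hat p:\widehat X\to\R^3$ branched over the two vertical lines. The preimage of a horizontal plane is an annulus in case (a) and a disc in case (b). Fix a standard neighborhood $T\Subset\widetilde\Omega$ of $C$ with convex boundary; it is a solid torus or a ball.

Let $g(r)=\pi$ for $r\le1+\varepsilon/2$ and $g(r)=0$ for $r\ge1+\varepsilon$. Define $G$ by $G'=-r^2g'$ and $G=0$ for large $r$. Then
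\[
\sigma_t(r,\theta,z)=(r,\ \theta+tg(r),\ z+tG(r))
\]
is a contact flow. Take $m=\pm1$ in case (a) and $m=3$ in case (b). Multiply the Hamiltonian of the flow by a function of $z$ that is $0$ for $z\le0$ and $1$ for $z\ge1$, and let $\Psi$ be the resulting time-$m$ map. It is the identity where $z\le0$ or $r\ge1+\varepsilon$, and it equals $\sigma_m$ for large $z$.

Conjugate both $\Psi$ and $\sigma_m$ by the contactomorphism $(x,y,z)\mapsto(x,sy,sz)$, with $s$ small. Near the two vertical lines, $\sigma_m$ still has the form $(x,y,z)\mapsto(-x,-y,z+\mathrm{const})$, so it respects the winding charts. It acts on the plane by $m$ half twists. Hence it lifts to a contactomorphism of $\widehat X$ that is the identity over the outside of the twisting cylinder. In case (a), the lift acts on the annulus as the $m$th power of a Dehn twist.

It follows that $\Psi\circ\hat p$ and $\hat p$ are isomorphic coverings outside a compact set $\Omega_0$. For small $\varepsilon$ and $s$ we have $\hat p^{-1}(\Omega_0)\subset\operatorname{int}T$ and $\Psi^{-1}(\hat p(T))\subset\Omega$. Replace $\hat p$ by $\Psi\circ\hat p$ over $\Omega_0$. This gives a contact branched covering $X'\to N$, in which $T$ is replaced by a manifold $T'$ with the same boundary. Since $T'$ embeds in $\hat p^{-1}(\Omega)=\widetilde\Omega$, it is tight. Smoothly, $T'$ is obtained from $T$ by cutting along the annulus or disc and regluing by the lift of $\sigma_m$.

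In case (a), this is Dehn surgery on $C$ with coefficient $\pm1$ relative to the annulus, and both signs occur as $m$ varies. The annulus is transverse to $\partial_z$, so it induces the contact framing. By (T3), $X'$ is the contact surgery.

In case (b), $T'$ is a ball, so $X'\cong X$ by (T3). The three half twists join the two components of $K$.
\end{proof}

\subsection{Necks}
Normalizing the map $(z_1,z_2)\mapsto\bigl(z_1^2/(\sqrt2|z_1|),z_2\bigr)$ gives a two-fold contact branched covering $W:\Sp^3\to\Sp^3$. Winding charts are given by $(|z_1/z_2|,\arg z_1,\arg z_2)$. The standard Legendrian unknot $U_0=\Sp^3\cap\R^2$ consists of the two lifts of an arc $\gamma_0$ as in Lemma \ref{l:twist}.

Let $p:X\to N$ be a contact branched covering, where $X$ may be disconnected. Let $x_1\ne x_2$ lie over a point $o\notin K$. Form the connected sum of $N$ and $\Sp^3$ at $o$ and an interior point of $\gamma_0$. Upstairs, attach the source of $W$ at both $x_1$ and $x_2$, and a trivial copy of $\Sp^3$ at every other point over $o$.

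Since $N\#\Sp^3\cong N$, we get a contact branched covering of $N$ that agrees with $p$ except over a small ball about $o$. That ball contains a new branch circle. The new total space is the connected sum of $X$ with itself at $x_1$ and $x_2$. We call this operation \emph{inserting a neck}.

Suppose that $p$ maps two disjoint Legendrian knots $L\ni x_1$ and $U\ni x_2$ homeomorphically onto the same knot $J$. Use charts adapted to $J$ and $\gamma_0$ in the connected sum. Then the Legendrian knot $L\#U_0\#U$ consists of two lifts of the arc $J\#\gamma_0$.

\subsection{Proof of Theorem \ref{t:cover}}
Inserting a neck in $N\sqcup N\to N$ gives a connected two-fold cover of $N$. Take two such covers $q_i:Y_i\to N$, $i=1,2$, with branch links $K_i$. We keep $K_1$ and $K_2$ disjoint throughout by general position. By (T1), there are links $\Lambda_i\subset Y_i$ with $Y_1(\Lambda_1)\cong M$ and $Y_2(\Lambda_2)\cong\Sp^3$. Insert a small neck between $Y_1$ and $Y_2$ over a generic point, and put $\Lambda=\Lambda_1\cup\Lambda_2$. We obtain data with the following properties.

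\begin{enumerate}
\item[(i)] The covering $p:X\to N$ is obtained from $q_1\sqcup q_2$ by inserting necks over disjoint balls, each joining a sheet of $Y_1$ to a sheet of $Y_2$. We write $N_0$ for the complement of these balls, and $Y_i^0=q_i^{-1}(N_0)\subset X$.
\item[(ii)] The link $\Lambda\subset X$ satisfies $X(\Lambda)\cong M$.
\item[(iii)] Each component of $\Lambda$ is free or symmetric. A \emph{free} component lies in the interior of $Y_1^0$ or $Y_2^0$. A \emph{symmetric} component consists of two lifts of an arc as in Lemma \ref{l:twist}(a), with ends on the branch circles of necks. These arcs are disjoint. Their union meets $N_0$ in a set $Z$ as in \S\ref{ss:proj}, and the symmetric components meet each $Y_i^0$ in one lift $\widetilde Z_i$ of $Z$.
\end{enumerate}

At the start, all components are free. Rearranging $q_1$ or $q_2$ changes $p$, but changes neither $X$ nor $\Lambda$, and it preserves (i)--(iii). We show how to trade a free component $L$ for two symmetric ones. By symmetry, assume $L\subset Y_1^0$.

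\emph{Making $L$ symmetric.} Write $X$ as $X\#\Sp^3$, where the sum is made by a Weinstein $1$-handle, and the handle and the new summand occupy a small ball in $\operatorname{int}Y_2^0\setminus\Lambda$. Let $S$ be the belt sphere, and let $U$ be a standard Legendrian unknot in the new summand.

Apply Proposition \ref{p:project} to $L$ and to $U$, starting from the same knot in $N_0\setminus Z$. Since stabilizations commute, we can rearrange $q_1$ and $q_2$ so that they map $L$ and $U$ homeomorphically onto one knot $J\subset N_0\setminus(Z\cup K_1\cup K_2)$. After a further small rearrangement, some point $o\in J$ has no preimage in $S\cup(\Lambda\setminus L)$. Insert a small neck at the points of $L$ and $U$ over $o$. We obtain a cover $X'$ and a symmetric knot
\[
C=L\#U_0\#U\subset X'.
\]
Remove the new ball from $N_0$, and add what remains of $J$ to $Z$.

Cut $X'$ along $S$ and undo the $1$-handle. What remains is the connected sum of $(X,L)$ with two copies of $(\Sp^3,U_0)$, which is $(X,L)$ by (T4). Hence
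\begin{equation}\label{e:handle}
\begin{gathered}
\bigl(X',\,(\Lambda\setminus L)\cup C\bigr)\text{ is obtained from }(X,\Lambda)\text{ by attaching}\\
\text{a Weinstein $1$-handle away from $\Lambda$, with belt sphere $S$.}
\end{gathered}
\end{equation}

\emph{Cancelling the handle.} In the ball of the new neck, choose a Legendrian arc from the branch circle to the boundary, radial at its start and disjoint from the arcs in (iii). Do the same in the ball of the first neck. Each of these two arcs has two lifts that start on $\widetilde K$. One ends on $\partial Y_1^0$ and the other on $\partial Y_2^0$.

The sphere $S$ separates the two ends that lie on $\partial Y_2^0$. Join them, smoothly, by a Legendrian arc in $Y_2^0$ that avoids $(\Lambda\setminus L)\cup C$ and crosses $S$ transversally exactly once. Generically its projection $c$ is embedded and misses $Z\cup K_2$.

By Lemma \ref{l:sheet}, we can rearrange $q_1$ so that $c$ misses $K_1$ and a lift of $c$ joins the two ends on $\partial Y_1^0$. After a further small rearrangement, this lift avoids the free components. Together, the lifts now form a symmetric knot $E$ that meets $S$ exactly once.

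Put $\Lambda'=(\Lambda\setminus L)\cup C\cup E$, where $C$ has the coefficient of $L$ and $E$ has coefficient $-1$. By \eqref{e:handle} and (T5), $X'(\Lambda')\cong X(\Lambda)\cong M$. So (i)--(iii) hold with one free component fewer.

\emph{Conclusion.} After finitely many steps all components are symmetric. Apply Lemma \ref{l:twist}(a) to each of them, in neighborhoods with disjoint images. This gives a contact branched covering $M\to N$ of degree four.

It remains to make the branch link $K$ connected. As $N$ is simply connected, the monodromy group is generated by the transpositions assigned to meridians. It is transitive, and so it is the full symmetric group. Hence any two components of $K$ can be joined by an arc along which their meridians act as $(12)$ and $(23)$. We can take this arc to be Legendrian and radial at its ends. Three of its lifts form an arc, so Lemma \ref{l:twist}(b) reduces the number of components. Repeating this leaves a knot. \qed

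\section{QR mappings on spherical space forms}\label{s:forms}

In this section we construct admissible mappings $\Sp^{2n+1}/\Gamma\to\Sp^{2n+1}$. For lens spaces, a single multi-twist map suffices \cite{FLP}. In general, we alternate multi-twists with unitary changes of basis, and combine them with products of three-dimensional coverings.

\subsection{Cone maps}
Let $\lambda=\sum_j r_j^2\,d\theta_j$ be the Liouville form of $\C^m$. Its restriction $\alpha$ to the unit sphere is the standard contact form.

\begin{defi}
A \emph{cone map} is a continuous, open and discrete map $f:\C^m\to\C^m$ such that
\begin{enumerate}
\item $f(tz)=tf(z)$ for $t>0$,
\item outside a closed thin cone whose image is thin, $f$ is smooth, has bounded derivative and satisfies $f^*\lambda=\lambda$.
\end{enumerate}
\end{defi}

Unitary maps are cone maps, and so are compositions and Cartesian products of cone maps. For an integer $a\ge1$, the \emph{multi-twist}
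\[
F_a(r_1e^{i\theta_1},\dots,r_me^{i\theta_m})=a^{-1/2}(r_1e^{ia\theta_1},\dots,r_me^{ia\theta_m})
\]
is a cone map.

\begin{lemma}\label{l:cone}
\begin{enumerate}
\item[(a)] If $f$ is a cone map and $m\ge2$, then $f/|f|$ is an admissible self-mapping of $\Sp^{2m-1}$.
\item[(b)] If a finite group $G\subset U(2)$ acts freely on $\Sp^3$, there is a cone map $f$ of $\C^2$ with $f\circ g=f$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By homogeneity and discreteness, $f$ vanishes only at $0$. The map $F=f/|f|$ is open and discrete on the sphere, and a thin cone meets the sphere in a thin set. Off the exceptional set, $F$ has bounded derivative and $F^*\alpha=|f|^{-2}\alpha$. So $F_*$ is conformally symplectic on horizontal spaces, with a factor bounded away from $0$ and $\infty$. Its inverse is therefore bounded as well.

(b) Compose $\Sp^3\to\Sp^3/G$ with a contact branched covering $\Sp^3/G\to\Sp^3$, given by Theorem \ref{t:cover} or by \cite{Gi}. Call the result $F$, and write $F^*\alpha=\mu\alpha$ off the branch set. In winding charts we see that $F$ is Lipschitz for the round metric, and that $\mu$ extends to a positive Lipschitz function. Both are $G$-invariant. Then $f(tx)=t\mu(x)^{-1/2}F(x)$, for $x\in\Sp^3$ and $t\ge0$, is the required cone map.
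\end{proof}

\subsection{Invariant cone maps}
Recall that a finite group is \emph{supersolvable} if it has a series of normal subgroups with cyclic quotients. This class is closed under subgroups, quotients and finite central extensions. Every irreducible representation of such a group is induced from a one-dimensional representation of a subgroup \cite[\S8.5]{Se}.

\begin{lemma}\label{l:super}
For every unitary representation of a finite supersolvable group $P$ on $\C^m$, there is a $P$-invariant cone map.
\end{lemma}

\begin{proof}
We use induction on $|P|$; for trivial $P$, take the identity. Let $A$ be a nontrivial abelian normal subgroup. The group $P$ permutes the isotypic components of $A$. For one component in each orbit, decompose it into irreducible representations of its stabilizer, and write these as induced representations. Transport the resulting bases by coset representatives.

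We get an orthonormal basis in which $A$ is diagonal and $P$ acts by monomial matrices whose nonzero entries are $|P|$th roots of unity. In this basis
\[
F_{|P|}(gz)=\pi(g)F_{|P|}(z),
\]
where $\pi(g)$ is the permutation matrix underlying $g$. The representation $\pi$ factors through $P/A$. Compose $F_{|P|}$ with a $\pi$-invariant cone map, which exists by induction.
\end{proof}

\begin{prop}\label{p:forms}
If a finite group $\Gamma\subset U(n+1)$ acts freely on $\Sp^{2n+1}$, there is an admissible mapping $\Sp^{2n+1}/\Gamma\to\Sp^{2n+1}$.
\end{prop}

\begin{proof}
By Lemma \ref{l:cone}(a), it suffices to find a $\Gamma$-invariant cone map.

We use the classification of fixed point free groups into types I--VI \cite[Theorems 6.1.11 and 6.3.1]{Wo}. Groups of types I and II are supersolvable, so Lemma \ref{l:super} applies to them. In the other cases $\Gamma$ has a normal subgroup $Q$, which is the quaternion group of order $8$ for types III and IV, and $SL_2(\mathbb F_5)$ for types V and VI. The quotient $\Gamma/Q$ has cyclic Sylow subgroups, so it is metacyclic and hence supersolvable. All irreducible fixed point free complex representations of these two groups $Q$ have dimension two.

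Write an isotypic component of $Q$ in $\C^{n+1}$ as $\rho\otimes W$, with $\dim\rho=2$. By Schur's lemma, its stabilizer $\Gamma_\rho$ acts by operators $R(g)\otimes R'(g)$, where $R'$ is a projective unitary representation of $\Gamma_\rho/Q$. This lifts to a linear representation of a finite central extension, which is supersolvable. So $W$ has an orthonormal basis $(w_j)$ that is permuted up to scalars. The planes $\rho\otimes w_j$ are then preserved by $Q$ and permuted by $\Gamma_\rho$. Doing this for one component in each $\Gamma$-orbit and translating, we obtain an orthogonal decomposition
\[
\C^{n+1}=V_1\oplus\dots\oplus V_k,\qquad\dim_\C V_j=2,
\]
whose summands are permuted by $\Gamma$ and individually preserved by $Q$.

The stabilizer of $V_j$ acts freely on the unit sphere of $V_j$. For one $j$ in each orbit, Lemma \ref{l:cone}(b) gives a cone map $f_j:V_j\to\C^2$ that is invariant under this stabilizer. On $gV_j$ use $f_j\circ g^{-1}$, which depends only on the plane $gV_j$. The product $f=f_1\times\dots\times f_k$ satisfies $f(gz)=\pi(g)f(z)$, where $\pi(g)$ permutes the $k$ factors of $(\C^2)^k$. Since $\pi$ factors through $\Gamma/Q$, Lemma \ref{l:super} provides a $\pi$-invariant cone map. Its composition with $f$ is $\Gamma$-invariant.
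\end{proof}

\section{UQR mappings}\label{s:uqr}

We now turn the mappings of \S\ref{s:three} and \S\ref{s:forms} into UQR mappings by the conformal trap method \cite{IM,Ma,Pe}. The interpolation step in \cite{FLP} relies on the rotational symmetry of the multi-twist map. We replace it by the dilation argument behind the contact disc theorem \cite[\S2.6]{Ge}, which applies at any smooth point.

\subsection{Auxiliary results}

\begin{lemma}\label{l:germ}
Let $\varphi$ be a germ of a contactomorphism that fixes a point $x$. Then some contactomorphism supported in a prescribed neighborhood of $x$ has germ $\varphi$ at $x$.
\end{lemma}

\begin{proof}
Use Darboux coordinates $(v,z)\in\C^n\times\R$ centred at $x$, with contact form $dz+\lambda$. Let $\delta_t(v,z)=(tv,t^2z)$. Since $d\varphi_0$ preserves $\{z=0\}$, the family $\varphi_t=\delta_t^{-1}\varphi\delta_t$ extends smoothly to $t=0$. The limit is $\varphi_0(v,z)=(Av,cz+q(v))$, with $A$ linear, $c>0$ and $q$ quadratic.

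The contact condition reads $dq=c\lambda-A^*\lambda$. Hence $A^*d\lambda=c\,d\lambda$. As $A$ is linear, this gives $A^*\lambda=c\lambda$ and $q=0$. The group of such pairs $(A,c)$ is connected. So $\varphi$ is joined to the identity by a smooth path of contact germs fixing $x$. Cut off the Hamiltonian of this path outside a small neighborhood of $x$, and take the time-one map.
\end{proof}

The next proposition gives the necessity in Theorem \ref{t:three}, and holds in every dimension. For related restrictions in the Riemannian setting, see \cite{KP}.

\begin{prop}\label{p:finite}
If a closed contact manifold $M$ admits a UQR mapping $g$ with totally disconnected Julia set, then $\pi_1(M)$ is finite.
\end{prop}

\begin{proof}
Since $g$ is non-injective, open, discrete and sense-preserving, its degree $d$ is at least $2$.

The compact set $J(g)$ has topological dimension zero. So its complement is connected, and it has a neighborhood $W$ each of whose components lies in a coordinate ball. Choose a compact connected codimension-zero submanifold $\Omega\subset M\setminus J(g)$ whose interior contains $M\setminus W$. Each of the finitely many components $V_j$ of $M\setminus\operatorname{int}\Omega$ lies in a coordinate ball. Thus every component of $\partial V_j$ separates $M$. As $V_j$ and $\Omega$ are connected, $\partial V_j$ is connected.

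By normality, there are $k<l$ such that $g^k$ and $g^l$ are uniformly close, and hence homotopic, on $\Omega$. So $g^l$ is homotopic to a map $g'$ that equals $g^k$ on $\Omega$. The maps $g'$ and $g^k$ together define a map $u_j$ from the double of $V_j$ to $M$, and
\[
d^l-d^k=\sum_j\deg u_j.
\]
The inclusion $V_j\to M$ is null-homotopic, so $u_j$ is trivial on the fundamental group of each half of the double. Since $\partial V_j$ is connected, van Kampen's theorem shows that $u_j$ lifts to the universal cover of $M$. If that cover were noncompact, every $\deg u_j$ would vanish, contradicting $d^l\ne d^k$.
\end{proof}

\subsection{Conformal traps}
The following statement is a contact counterpart, for admissible mappings, of the factorization theorem of Martin and Peltonen \cite{MP}.

\begin{thm}\label{t:trap}
Let $f:M\to\Sp^{2n+1}$ and $h:\Sp^{2n+1}\to M$ be admissible, with $\deg(f\circ h)\ge2$. Then there is a contactomorphism $\Phi$ of $\Sp^{2n+1}$ such that $g=h\circ\Phi\circ f$ is UQR and $J(g)$ is a Cantor set.
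\end{thm}

\begin{proof}
Write $\Sp=\Sp^{2n+1}$, $F=f\circ h$ and $d=\deg F$. Choose $y\notin F(\Sigma_F)$, with preimages $x_1,\dots,x_d$. Choose also a point $x_0\notin\Sigma_F\cup F^{-1}(y)$. For $0\le i\le d$, let $R_i$ be a unitary map with $R_ix_i=Fx_i$.

Apply Lemma \ref{l:germ} to the germs $F^{-1}\circ R_i$ at the points $x_i$, in disjoint neighborhoods. This gives a contactomorphism $\Theta$ that fixes each $x_i$ and satisfies $F\circ\Theta=R_i$ near $x_i$.

To describe the trap we use the unitarily invariant metric $\varrho(z,z')=|1-\langle z,z'\rangle|^{1/2}$ on $\Sp$. Let $D$ and $B_i$ be the open $\varrho$-balls of radius $r$ about $y$ and $x_i$. For small $r$, the $B_i$ have disjoint closures, $F\Theta=R_i$ on $\overline{B_i}$, and
\[
(F\Theta)^{-1}(D)=B_1\cup\dots\cup B_d.
\]

The conformal contactomorphisms
\[
T_s(z)=\frac{(z_1\cosh s+\sinh s,\ z_2,\dots,z_{n+1})}{j_s(z)},\qquad j_s(z)=z_1\sinh s+\cosh s,
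\]
fix $\pm e_1$ and satisfy $T_s^{-1}=T_{-s}$, as well as
\[
\varrho(T_sz,T_sz')=|j_s(z)j_s(z')|^{-1/2}\varrho(z,z').
\]
As $s\to\infty$, we have $|j_{\pm s}|\to\infty$ uniformly outside any neighborhood of $\mp e_1$. Let $T=RT_sR'$, where $R,R'$ are unitary, $R'y=-e_1$ and $Re_1=x_0$. For large $s$,
\begin{itemize}
\item $T$ maps $\Sp\setminus D$ into $B_0$, and is $\frac12$-Lipschitz for $\varrho$ on $\Sp\setminus D$,
\item $T^{-1}$ maps $\Sp\setminus B_0$ into $D$, and is $\frac12$-Lipschitz for $\varrho$ on $\Sp\setminus B_0$.
\end{itemize}
Put $f_1=Tf$, $h_1=h\Theta$ and $\Phi=\Theta T$. Then $g=h_1f_1$, and $G=f_1h_1=TF\Theta$ satisfies
\begin{equation}\label{e:semi}
g^{k+1}=h_1G^kf_1,\qquad f_1g^k=G^kf_1.
\end{equation}

\emph{Dilatation.} The map $G$ is conformal on $B_0\cup\dots\cup B_d$. It sends every point outside $B_1\cup\dots\cup B_d$ into $B_0$; in particular, $G(B_0)\subset B_0$. So each $G$-orbit contains at most one point at which $\kappa_G\ne1$. By \eqref{e:kappa} and \eqref{e:semi},
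\[
H(x,g^{k+1})\le\sup\kappa_{h_1}\cdot\sup\kappa_G\cdot\sup\kappa_{f_1}
\]
for all $x$ and $k$. The iterates of $g$ are admissible and $\deg g=d\ge2$. Hence $g$ is UQR by Lemma \ref{l:adm}.

\emph{The Julia set.} The map $G$ is a contraction of $\overline{B_0}$ into $B_0$. Let $a$ be its fixed point, and let $\mathcal C$ be the set of points whose $G$-orbit never enters $B_0$. Then $G^k\to a$ locally uniformly off $\mathcal C$.

Over $\Sp\setminus B_0$, the inverse branches of $G$ are the maps $R_i^{-1}T^{-1}$, $1\le i\le d$. They are injective contractions of this compact set into itself, with disjoint images. Their attractor is $\mathcal C$, which is therefore a Cantor set. Since $f_1$ is open and discrete, $f_1^{-1}(\mathcal C)$ is compact, perfect and totally disconnected. So it too is a Cantor set.

By \eqref{e:semi}, $g^k\to h_1(a)$ locally uniformly off $f_1^{-1}(\mathcal C)$. Suppose that a subsequence of $(g^k)$ converged uniformly near some $x\in f_1^{-1}(\mathcal C)$. The corresponding limit of $f_1g^k=G^kf_1$ would be continuous and equal to $a$ on a dense set, and hence equal to $a$ at $x$. This is impossible, because $G^kf_1(x)$ stays in the compact set $\mathcal C$, which does not contain $a$. Thus $J(g)=f_1^{-1}(\mathcal C)$.
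\end{proof}

\subsection{Proofs of Theorems \ref{t:forms} and \ref{t:three}}
Suppose we are given any admissible mappings $f:M\to\Sp^{2n+1}$ and $h:\Sp^{2n+1}\to M$. Replace $f$ by its composition with the normalized multi-twist $F_2/|F_2|$. Then $\deg(f\circ h)\ge2$, and $f$ fails to be locally injective at some point. Theorem \ref{t:trap} gives a UQR mapping $g=h\Phi f$ with Cantor Julia set, and $B_g\supset B_f\ne\emptyset$. So it only remains to supply $f$ and $h$.

\begin{proof}[Proof of Theorem \ref{t:forms}]
Take $f$ from Proposition \ref{p:forms}, and let $h$ be the quotient map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
Necessity is Proposition \ref{p:finite}. Conversely, let $\pi_1(M)$ be finite. The universal cover $N$ of $M$ is then a closed, simply connected contact manifold. Theorem \ref{t:cover} gives contact branched coverings $f:M\to\Sp^3$ and $\Sp^3\to N$. Let $h$ be the second of these, followed by the projection $N\to M$.
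\end{proof}

\begin{remark}
Composing $h$ with the conformal embedding of the Heisenberg group in $\Sp^3$ shows that every closed contact $3$-manifold with finite fundamental group is Heisenberg quasiregularly elliptic in the sense of \cite{FLT}. This includes all overtwisted $3$-spheres.
\end{remark}

\begin{remark}
Theorem \ref{t:three} makes no claim about UQR mappings whose Julia sets are not totally disconnected. In higher dimensions, Proposition \ref{p:finite} and Theorem \ref{t:trap} give a necessary condition and a sufficient one, but we do not obtain a classification.
\end{remark}

\begin{thebibliography}{GNWX}

\bibitem[BFP]{BFP} Z.~M. Balogh, K.~F\"assler and K.~Peltonen, \emph{Uniformly quasiregular maps on the compactified Heisenberg group}, J. Geom. Anal. 22 (2012).

\bibitem[Ca]{Ca} M.~Casey, \emph{Branched covers of contact manifolds}, Ph.D. thesis, Georgia Institute of Technology, 2013.

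\bibitem[CE]{CE} R.~Casals and J.~B. Etnyre, \emph{Transverse universal links}, arXiv:1712.09968.

\bibitem[CiE]{CiE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications 59, 2012.

\bibitem[DG1]{DG1} F.~Ding and H.~Geiges, \emph{A Legendrian surgery presentation of contact $3$-manifolds}, Math. Proc. Cambridge Philos. Soc. 136 (2004).

\bibitem[DG2]{DG2} F.~Ding and H.~Geiges, \emph{Handle moves in contact surgery diagrams}, J. Topol. 2 (2009); arXiv:0805.3288.

\bibitem[EH]{EH} J.~B. Etnyre and K.~Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. 179 (2003).

\bibitem[El]{El} Y.~Eliashberg, \emph{Contact $3$-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier 42 (1992).

\bibitem[Et]{Et} J.~B. Etnyre, \emph{Legendrian and transversal knots}, in: Handbook of knot theory, Elsevier, 2005.

\bibitem[FLP]{FLP} K.~F\"assler, A.~Lukyanenko and K.~Peltonen, \emph{Quasiregular mappings on sub-Riemannian manifolds}, J. Geom. Anal. 26 (2016); arXiv:1312.0271.

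\bibitem[FLT]{FLT} K.~F\"assler, A.~Lukyanenko and J.~T. Tyson, \emph{Heisenberg quasiregular ellipticity}, Rev. Mat. Iberoam. 35 (2019); arXiv:1610.07665.

\bibitem[FT]{FT} D.~Fuchs and S.~Tabachnikov, \emph{Invariants of Legendrian and transverse knots in the standard contact space}, Topology 36 (1997).

\bibitem[Ge]{Ge} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[Gi]{Gi} E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM Beijing 2002, Vol.~II.

\bibitem[GNWX]{GNWX} C.-Y. Guo, S.~Nicolussi Golo, M.~Williams and Y.~Xuan, \emph{Quasiregular mappings between equiregular subRiemannian manifolds}, arXiv:1505.00891.

\bibitem[HKP]{HKP} S.~Harvey, K.~Kawamuro and O.~Plamenevskaya, \emph{On transverse knots and branched covers}, arXiv:0712.1557.

\bibitem[Ho]{Ho} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

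\bibitem[IM]{IM} T.~Iwaniec and G.~Martin, \emph{Quasiregular semigroups}, Ann. Acad. Sci. Fenn. Math. 21 (1996).

\bibitem[KP]{KP} I.~Kangasniemi and P.~Pankka, \emph{Uniform cohomological expansion of uniformly quasiregular mappings}, Proc. Lond. Math. Soc. 118 (2019).

\bibitem[Ma]{Ma} G.~Martin, \emph{Branch sets of uniformly quasiregular maps}, Conform. Geom. Dyn. 1 (1997).

\bibitem[Mo]{Mo} J.~M. Montesinos, \emph{Three-manifolds as $3$-fold branched covers of $S^3$}, Quart. J. Math. Oxford 27 (1976).

\bibitem[MP]{MP} G.~Martin and K.~Peltonen, \emph{Sto\"\i low factorization for quasiregular mappings in all dimensions}, Proc. Amer. Math. Soc. 138 (2010).

\bibitem[Pe]{Pe} K.~Peltonen, \emph{Examples of uniformly quasiregular mappings}, Conform. Geom. Dyn. 3 (1999).

\bibitem[Se]{Se} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem[Wo]{Wo} J.~A. Wolf, \emph{Spaces of constant curvature}, 6th ed., AMS Chelsea, 2011.

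\end{thebibliography}

\end{document}
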